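\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{topsep=3pt,itemsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\APS}{\operatorname{APS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Truthful-in-Expectation Mechanism with Nearly Full\\ Maximin Shares under Polylogarithmic Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mechanisms that divide indivisible goods among $n$ additive agents, are truthful-in-expectation (TIE), and are fair in every realized allocation. The best known guarantee is $1/6$ of the maximin share (MMS), due to Ma, Tao, and Wang. Babaioff and Frosh showed that no TIE mechanism guarantees more than $9/10$, although without incentives the best ratio tends to $1$ as $n$ grows.

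We show that the loss all but disappears when the share is computed for slightly more agents. For every $\eps>0$, we give an exactly TIE and ex-ante proportional mechanism in which every agent always receives $1-\eps$ of her $1$-out-of-$(n+K)$ maximin share, where $K$ is polynomial in $\log n$ and $1/\eps$. It follows that a TIE mechanism can give $1-\eps$ of the ordinary MMS to all but polylogarithmically many agents in every outcome.
\end{abstract}

\tableofcontents

\section{Introduction}

When goods are indivisible, it may be impossible to give each of $n$ agents a $1/n$ fraction of her total value. The standard substitute is the \emph{maximin share} (MMS) of Budish~\cite{Bud11}: the largest $t$ such that the agent can split the goods into $n$ bundles, each worth at least $t$ to her. Even this share cannot always be given to everyone~\cite{KPW18}, and two relaxations have been studied extensively. One multiplies the share by a factor below one. The other, which also goes back to Budish, splits the goods into $d>n$ bundles and yields the \emph{$1$-out-of-$d$} maximin share.

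With publicly known additive valuations, little relaxation is needed. A factor of $7/9$ is always achievable~\cite{HZ25}. Moreover, Feige and Grinberg, and independently Lin, Liu, Tao, Wu, and Zhang, proved that the best factor tends to $1$ as $n$ grows (see~\cite{BF26}).

Private valuations change the picture. Deterministic truthful mechanisms that allocate all goods cannot guarantee a constant factor even for two agents~\cite{ABCM17}. Attention has therefore turned to randomized mechanisms that are \emph{truthful-in-expectation} (TIE) and fair in every outcome. Bu and Tao~\cite{BT25} obtained $1/n$ of the MMS, and Babaioff, Feige, and Manaker Morag~\cite{BFM26} obtained $\Theta(1/\log n)$. Ma, Tao, and Wang~\cite{MTW26} obtained the first constant, $1/6$, and asked how closely TIE mechanisms can approach the guarantees available without incentives. Babaioff and Frosh~\cite{BF26} then proved that, for every $n\ge3$, no TIE mechanism guarantees more than $9/10$.

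So truthfulness costs some agent a constant fraction of her share, however large the market. This does not tell us whether the cost is borne by the population at large or by a few agents in delicate instances.
\begin{quote}
\emph{Can a TIE mechanism give nearly the full maximin share, up to a negligible change in the number of agents?}
\end{quote}
We show that it can, and that a polylogarithmic change is enough.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Result & Ex-post guarantee & Share computed for & Holds for\\
\midrule
Bu and Tao~\cite{BT25} & $1/n$ & $n$ agents & all agents\\
Babaioff et al.~\cite{BFM26} & $\Theta(1/\log n)$ & $n$ agents & all agents\\
Ma, Tao, and Wang~\cite{MTW26} & $1/6$ & $n$ agents & all agents\\
Babaioff and Frosh~\cite{BF26} & above $9/10$ is impossible & $n$ agents & all agents\\
\addlinespace
Theorem~\ref{thm:main} & $1-\eps$ & $n+K$ agents & all agents\\
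Corollary~\ref{cor:most} & $1-\eps$ & $n$ agents & all but $K$ agents\\
\bottomrule
\end{tabular}
\caption{Maximin-share guarantees of TIE mechanisms for additive goods. Here $K$ is polynomial in $\log n$ and $1/\eps$.}
\label{tab}
\end{table}

\subsection{Our contribution}

Write $\MMS_i^d$ for agent $i$'s $1$-out-of-$d$ maximin share, so that $\MMS_i=\MMS_i^n$. Our guarantee holds for the stronger anyprice share $\APS_i^d$, defined in Section~\ref{sec:prelim}.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $c$ with the following property. Let $\eps\in(0,1)$, let $n\ge2$, and let $K\ge(c\log n/\eps)^c$ be an integer. For $n$ agents with nonnegative additive valuations over any number of goods, there is a truthful-in-expectation and ex-ante proportional mechanism such that every allocation $A$ it can output is complete and satisfies
\[
 v_i(A_i)\ \ge\ (1-\eps)\APS_i^{n+K}\ \ge\ (1-\eps)\MMS_i^{n+K}
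 \qquad\text{for every agent } i.
\]
For fixed $\eps$, one can take $K=O(\log^4 n)$.
\end{theorem}

By~\cite{BF26}, the theorem is false for $K=0$ and $\eps<1/10$. It has two consequences for the ordinary MMS; Table~\ref{tab} compares the first with earlier work. In both, $K$ is as in the theorem.

\begin{corollary}\label{cor:most}
There is a TIE and ex-ante proportional mechanism that, in every outcome, gives all but at most $K$ agents at least $1-\eps$ of their MMS. Each agent obtains this guarantee with probability at least $1-K/n$.
\end{corollary}

\begin{corollary}\label{cor:small}
Suppose that the goods which agent $i$ values at most $\eps\MMS_i$ are together worth at least $(2K/\eps)\MMS_i$ to her. Then the mechanism of Theorem~\ref{thm:main} always gives her at least $(1-3\eps)\MMS_i$, whatever the others report.
\end{corollary}

An agent's total value is at least $n\MMS_i$. For fixed $\eps$, the hypothesis of Corollary~\ref{cor:small} therefore concerns only a $\operatorname{polylog}(n)/n$ fraction of that value.

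The $1$-out-of-$(n+K)$ share of an individual agent can be far below her MMS. Our results thus do not improve the worst-case factor $1/6$ for $K=0$. They show that, with many agents, constant-factor losses can be confined to a vanishing fraction of the population.

\subsection{Technical overview}

As in~\cite{BT25,BFM26,MTW26}, we fix a truthful fractional rule $x$ and then find a fair lottery with marginals $x$. The new difficulty is that there is almost no room to lose anything. If all agents value $2(n+K)$ goods equally, each needs two goods, and only $2K$ goods are spare.

\paragraph{Part 1: the fractional rule.}
Equal division fails when an agent's bundles contain many goods that are nearly worthless to her but important to everyone else (Example~\ref{ex:equal}). She should trade these goods away. In our rule, every pair of agents exchanges a little probability. Both agents face the same menu of \emph{payments}, which are vectors of probability, and each hands the other the payment she values least. A payment is either a thin slice of everything outside a set of her choice, or a large number of goods that almost all other agents value substantially. The menu depends only on the agents outside the pair, so the rule is truthful. We average over the size of the exchange, which costs a factor of $\log n$.

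\paragraph{Part 2: a plan for each agent.}
An exchange that raises an agent's expected value can still ruin the way her goods combine into bundles. We show that our exchanges do not. By linear programming duality, it suffices to evaluate them at every price vector under which all acceptable bundles cost at least one. At each such vector, the agent's gain compensates her for all her nearly worthless contested goods. She therefore has a \emph{plan}: a distribution over bundle types that fits within her marginals and uses none of those goods.

\paragraph{Part 3: realizing all plans at once.}
Sampling bundle types independently would create errors of order $\sqrt n$. Instead, half of the agents sample their types, and the other half absorb the error by shifting between goods of nearly equal value. The halves then switch roles. The shifts solve a linear system like that of an electrical network. Since each agent has few value classes, a trace bound shows that this system has only a few badly conditioned directions. We sample so that the error in those directions comes from only a few agents. The sampling is unbiased and the shifts are linear, so the marginals are preserved exactly.

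\subsection{Related work}

\paragraph{Truthful mechanisms.}
The closest work is that of Ma, Tao, and Wang~\cite{MTW26}. Their mechanism is also ex-ante envy-free and runs in polynomial time. Its marginals depend only on rankings, whereas ours use cardinal values. Both rules balance supply by subtracting the other agents' choices, a device from the scoring-rule mechanisms of Freeman, Witkowski, Vaughan, and Pennock~\cite{FWVP24}. The impossibility in~\cite{BF26} adapts constructions of Lin, Tao, Wu, and Zhang~\cite{LTWZ26} for chores.

\paragraph{Share-based fairness.}
Budish~\cite{Bud11} obtained the $1$-out-of-$(n+1)$ share with approximate market clearing. With exact feasibility and no incentive constraints, the $1$-out-of-$d$ share is achievable for $d=\lfloor3n/2\rfloor$~\cite{HSS22} and for $d=4\lceil n/3\rceil$~\cite{AGST24}. The truncated proportional share and the anyprice share are due to Babaioff, Ezra, and Feige~\cite{BEF22,BEF24}.

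\paragraph{Rounding.}
Value classes and configuration programs are standard in bin packing~\cite{KK82}. Our sampling lemma combines iterated rounding in the style of Beck and Fiala~\cite{BF81} with concave pessimistic estimators, as used by Harvey and Olver~\cite{HO14}; see also Bansal~\cite{Ban19}. Correcting a nearly feasible solution by inverting a linear operator is familiar from fractional graph decompositions~\cite{BD19}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:rule} contains Parts~1 and~2, and Section~\ref{sec:impl} contains Part~3. Section~\ref{sec:proof} proves the theorem and its corollaries. Section~\ref{sec:why} gives examples that motivate the construction.

\section{Preliminaries}\label{sec:prelim}

Let $N$ be a set of $n$ agents and $M$ a set of $m$ goods. Agent $i$ has a nonnegative additive valuation $v_i$. For $u\in\mathbb R^M$, write $u(F)=\sum_{g\in F}u_g$ and $v_i(u)=\sum_g u_gv_i(g)$. The indicator vector of $F$ is $\ind_F$.

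A \emph{fractional suballocation} is a family of nonnegative vectors $(x_i)_{i\in N}$ with $\sum_i x_{ig}\le1$ for every $g$. It is a \emph{fractional allocation} if equality holds for every $g$. A lottery over allocations \emph{implements} $x$ if $i$ receives $g$ with probability $x_{ig}$.

A mechanism maps reported valuations to a lottery over complete allocations. It is \emph{TIE} if, for all reports of the others, each agent maximizes her expected value by reporting truthfully. It is \emph{ex-ante proportional} if a truthful agent $i$ has expected value at least $v_i(M)/n$. Both properties depend only on the implemented fractional allocation.

\subsection{Fairness}

\begin{definition}
The share $\MMS_i^d$ is the largest $t$ such that $M$ can be partitioned into $d$ bundles, each worth at least $t$ to $i$. The share $\APS_i^d$ is the largest $t$ for which there is a random bundle that is always worth at least $t$ to $i$ and contains each good with probability at most $1/d$.
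\end{definition}

A uniformly random bundle of a partition shows that $\APS_i^d\ge\MMS_i^d$. From now on,
\[
 d=n+K,\qquad \mu_i=\APS_i^d .
\]
Suppose $m\ge d$. For $1\le a\le d$, let $V_i(a)$ be agent $i$'s value for the goods outside her top $d-a$, and put
\[
 \tau_i=\min_{1\le a\le d}V_i(a)/a .
\]
This is her truncated proportional share for $d$ agents. We use only the following standard facts about it.

\begin{lemma}\label{lem:tps}
We have $\mu_i\le\tau_i\le2\mu_i$. If $\tau_i>0$ and $0<t\le1$, then at most $2d/t$ goods are worth at least $t\tau_i$ to $i$.
\end{lemma}
\begin{proof}
The random bundle defining $\mu_i$ avoids the top $d-a$ goods with probability at least $a/d$. Hence $V_i(a)/d\ge(a/d)\mu_i$, and so $\tau_i\ge\mu_i$.

Let $k$ goods be worth at least $\tau_i/2$. If $k<d$, the others are worth at least $(d-k)\tau_i$, and filling bags greedily gives $d-k$ further bundles worth at least $\tau_i/2$. In either case $\MMS_i^d\ge\tau_i/2$.

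Finally, if $a$ attains the minimum, the goods outside the top $d-a$ are worth at most $d\tau_i$. At most $d/t$ of them are worth $t\tau_i$ or more.
\end{proof}

\subsection{Rounding and completion}

The first lemma below follows from the bihierarchy theorem of Budish, Che, Kojima, and Milgrom~\cite{BCKM13}. Proofs of both lemmas can be found in~\cite{MTW26}.

\begin{lemma}\label{lem:round}
Let $u$ be a fractional suballocation, and give each agent a laminar family of sets of goods. Then $u$ is the mean of a lottery over integral suballocations in which each agent $i$ receives at least $\lfloor u_i(F)\rfloor$ goods from every set $F$ in her family. If her family contains all prefixes of a set $F$ in decreasing order of value, then her goods from $F$ are always worth at least $\sum_{g\in F}u_{ig}v_i(g)-\max_{g\in F}v_i(g)$.
\end{lemma}

\begin{lemma}\label{lem:complete}
Let $x$ be a fractional allocation. A lottery over integral suballocations whose mean is at most $x$ can be turned into a lottery implementing $x$ by only adding goods to bundles.
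\end{lemma}

These lemmas settle the boundary cases. After capping each good's value at $\mu_i$, agent $i$'s total value is at least $d\mu_i$. If $m<d$, this forces $\mu_i=0$, and any implementation of equal division suffices. If $K\ge n$, equal division gives her capped value at least $2\mu_i$, and Lemma~\ref{lem:round} loses at most $\mu_i$.

We may therefore assume that $m\ge d$ and $K<n$. In particular $d<2n$, and $n\ge200$ when $c$ is large. We also assume $\eps\le1/100$ and prove the guarantee $1-7\eps$. Rescaling $\eps$ then gives the theorem.

\section{The fractional rule and the agents' plans}\label{sec:rule}

We use the parameters
\[
 \Gamma=\Bigl\lceil\frac{32}{\eps^2}\Bigr\rceil,\qquad
 \delta=\frac{\eps}{10},\qquad
 L=\Bigl\lfloor\frac n{100}\Bigr\rfloor,\qquad
 H=\sum_{R=1}^d\frac1R,\qquad
 \beta=\frac{\eps\delta}{16\Gamma H}.
\]
A good $g$ is \emph{large} for agent $i$ if $\tau_i>0$ and $v_i(g)\ge\eps\tau_i$. Otherwise it is \emph{small} for her. Let $S_i$ be her set of small goods.

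\subsection{The pairwise exchange rule}

\begin{definition}[Payments]
For $U\subseteq M$ and a \emph{scale} $R\in\{1,\dots,d\}$, the \emph{menu} consists of
\begin{itemize}
\item the \emph{tail payments} $\frac Ra\ind_{M\setminus T}$, where $R\le a\le d$ and $|T|=d-a$;
\item the \emph{bulk payments} $\ind_Z$, where $Z\subseteq U$ and $|Z|=\Gamma R$.
\end{itemize}
Let $\pi_i(U,R)$ be the payment in the menu that minimizes $v_i$, with ties broken by a fixed rule.
\end{definition}

For distinct agents $i,j$ and an integer $\theta$, let $U_{ij}^\theta$ be the set of goods that are small for at most $\theta$ agents outside $\{i,j\}$. The \emph{pairwise exchange rule} is
\begin{equation}\label{eq:x}
 x_j=\frac1n\Bigl(\ind_M+\delta\,\E_{i,\theta,R}\bigl[\pi_i(U_{ij}^\theta,R)-\pi_j(U_{ij}^\theta,R)\bigr]\Bigr).
\end{equation}
Here $i$ is uniform in $N\setminus\{j\}$, the threshold $\theta$ is uniform in $\{1,\dots,L\}$, and the scale $R$ has probability $1/(RH)$. The three are independent.

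\begin{proposition}\label{prop:tie}
The rule \eqref{eq:x} gives a fractional allocation with $1-\delta\le nx_{jg}\le1+\delta$. Every mechanism implementing it is TIE and ex-ante proportional.
\end{proposition}
\begin{proof}
Payments lie in $[0,1]^M$, which gives the bounds. Since $U_{ij}^\theta=U_{ji}^\theta$, the payments cancel in the sum over $j$.

Agent $j$'s report affects neither $U_{ij}^\theta$ nor $\pi_i(U_{ij}^\theta,R)$. It only selects her own payment from a fixed menu, and the truth selects a cheapest one. Finally, her partner chooses from the same menu, so $v_j(\pi_j)\le v_j(\pi_i)$. Hence $v_j(x_j)\ge v_j(M)/n$.
\end{proof}

The next lemma limits the damage an agent can do to herself by minimizing expected cost.

\begin{lemma}\label{lem:choice}
Consider agent $i$'s payment at scale $R$.
\begin{enumerate}[label=(\alph*)]
\item If it is a tail payment, every good in $T$ is worth at least $\tau_i$ to her.
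\item If it is a bulk payment, at most $2R/\eps$ goods of $Z$ are large for her.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $g\in T$, replacing $(T,a)$ by $(T\setminus\{g\},a+1)$ is no cheaper. Thus $v_i(g)\ge v_i(M\setminus T)/a\ge\tau_i$.

(b) Assume $\tau_i>0$, and choose $a$ with $V_i(a)=a\tau_i$. If $a\ge R$, a tail payment costs $R\tau_i$. So $v_i(Z)\le R\tau_i$, and $Z$ has at most $R/\eps$ large goods.

Now let $a<R$. At most $a/\eps$ large goods lie outside the top $d-a$, and fewer than $R$ goods have ranks $d-R+1,\dots,d-a$. It remains to count the goods of $Z$ among the top $d-R$. Since $V_i(a+1)\ge(a+1)\tau_i$, the good of rank $d-a$ is worth at least $\tau_i$. Also $V_i(R)$ equals $a\tau_i$ plus the values of the goods of ranks $d-R+1,\dots,d-a$. Each of the top $d-R$ goods is therefore worth at least $V_i(R)/R>0$. A tail payment costs $V_i(R)$, so $Z$ contains at most $R$ of them. The total is at most $R/\eps+2R\le2R/\eps$.
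\end{proof}

\subsection{Configurations}

The \emph{core} $C$ is the set of goods that are small for at most $L/2$ agents. Agent $j$'s \emph{budget} is the vector $b_j$ given by
\[
 b_{jg}=\begin{cases} nx_{jg}, & g\notin S_j,\\ (1-\eps/2)\,nx_{jg}, & g\in S_j.\end{cases}
\]
Staying within these budgets leaves spare capacity on every good outside the core.

Agents with $\mu_j=0$ need nothing. For the rest of this section, fix an agent $j$ with $\mu_j>0$, scale her values so that $\mu_j=1$, and write $v,S,b$ for $v_j,S_j,b_j$. Her large goods are worth at least $\eps$, and her small goods less than $2\eps$. We sort the goods into three kinds.
\begin{itemize}
\item Goods worth at least $\beta$ are grouped into \emph{classes}. We cap each value at $1$ and round it down to a power of $1+\eps$. A class $s$ is a nonempty set of goods with a common rounded value $\hat v_s$. There are at most $Q=2+\lceil\log_{1+\eps}(1/\beta)\rceil$ classes.
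\item Goods worth less than $\beta$ outside $C$ are \emph{sand}. Her \emph{sand supply} is $D_j=\sum_{g\text{ sand}}b_gv(g)$.
\item Goods worth less than $\beta$ inside $C$ are \emph{discarded}.
\end{itemize}

\begin{definition}[Configuration]
Let $B=\lceil1/\beta\rceil$. A \emph{configuration} consists of integers $k_s\ge0$, one for each class, with $\sum_sk_s\le B$, together with the sand amount
\[
 t=\max\Bigl\{0,\ 1-5\eps-\sum_sk_s\hat v_s\Bigr\}.
\]
\end{definition}

The following proposition is the main property of the rule. Even without the discarded goods, the agent's budget contains almost $d$ configurations.

\begin{proposition}\label{prop:pack}
There are nonnegative weights on the configurations, of total at least $d-1$, such that the weighted sum of $k_s$ is at most $b(s)$ for each class $s$, and the weighted sum of $t$ is at most $D_j$.
\end{proposition}

We prove this by duality. Fix prices $y_s\ge0$ for the classes and $y_0\ge0$ for sand such that $\sum_sk_sy_s+ty_0\ge1$ for every configuration. We must show that
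\begin{equation}\label{eq:dual}
 \sum_sy_sb(s)+y_0D_j\ge d-1 .
\end{equation}
Since the $k_s$ are integers, we may assume $y_s\le1$. Define prices of goods by
\[
 y_g=\begin{cases}
 y_s,& g\in s,\\
 \min\{1,y_0v(g)\},& g\text{ is sand},\\
 2v(g)/\eps,& g\text{ is discarded}.
 \end{cases}
\]
The prices of discarded goods are artificial and will be subtracted at the end. Let $e=y(M)-d$.

\begin{lemma}\label{lem:prices}
Every good satisfies $\min\{v(g),1\}/2\le y_g\le1$, and $y_g=1$ if $v(g)\ge1$. Moreover, $e\ge\eps\,y(S)\ge0$.
\end{lemma}
\begin{proof}
If $g$ lies in class $s$, then $k_s=\lceil1/v(g)\rceil$ alone is a configuration with $t=0$. Sand alone is also a configuration, so $y_0\ge1$. These facts and $\beta\le\eps/2$ give the first sentence.

Next, a set with no discarded goods and value at least $1-4\eps$ has price at least one. This is clear if one of its goods has price one. If it has at least $B$ class goods, any $B$ of them form a configuration with $t=0$. Otherwise its class goods define a configuration in which $t$ is at most the value of its sand, because $(1-4\eps)/(1+\eps)\ge1-5\eps$.

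We claim that every bundle $F$ with $v(F)\ge1$ satisfies
\begin{equation}\label{eq:bundle}
 y(F)-\eps\,y(F\cap S)\ge1 .
\end{equation}
If its discarded goods are worth at least $\eps$, then $y(F)\ge2$ and we are done. Otherwise, remove positively valued goods of $F\cap S$ in decreasing order of $y_g/v(g)$, stopping once the removed price reaches $\eps\,y(F\cap S)$. The removed value is at most $\eps v(F)+2\eps$. Remove the discarded goods as well. The remainder is worth at least $(1-\eps)v(F)-3\eps\ge1-4\eps$, so it has price at least one. This proves \eqref{eq:bundle}.

Averaging \eqref{eq:bundle} over the random bundle that defines $\mu_j$ gives $y(M)-\eps\,y(S)\ge d$.
\end{proof}

\begin{lemma}\label{lem:gain}
With the expectation taken as in \eqref{eq:x},
\[
 \E\,\langle y,\pi_i-\pi_j\rangle\ \ge\ \frac{|S\cap C|}{4\Gamma H}-\frac{4}{\eps}-\frac{3e}{\eps}.
\]
\end{lemma}
\begin{proof}
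Let $z_\theta$ be the number of goods in $S$ that are small for at most $\theta$ agents other than $j$. A good counted by $z_{L+1}$ is large for at least $n/2$ agents. Lemma~\ref{lem:tps} therefore gives
\begin{equation}\label{eq:z}
 z_{L+1}\le4d/\eps .
\end{equation}
Fix $i$ and $\theta$, and put
\[
 U=U_{ij}^\theta,\qquad z=|S\cap U|,\qquad o_i=|S_i\cap S\cap U| .
\]
Then $z_\theta\le z\le z_{\theta+1}$, and $z/\Gamma\le d$ by \eqref{eq:z}.

We first record three bounds at scale $R$. Every tail payment has price at least $\frac Ra(y(M)-|T|)=\frac Ra(a+e)\ge R$. A tail payment chosen by $j$ has $y(T)=|T|$ by Lemma~\ref{lem:choice}(a), so its price is at most $R+e$. A bulk payment containing at least $2R/\eps$ goods that are large for $j$ has price at least $R$.

\emph{Low scales: $R\le z/\Gamma$.} The cheapest bulk payment for $j$ lies in $S$. If she chooses it, its price is at most $y(S)\le e/\eps$. If she chooses a tail payment, which costs her at least $R\tau_j\ge R$, then $v(S)\ge R$. In that case $R\le2y(S)\le2e/\eps$. Either way,
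\[
 \langle y,\pi_j\rangle\le3e/\eps .
\]
Suppose also that $R\ge2o_i/\Gamma$. A bulk payment chosen by $i$ contains at most $2R/\eps$ goods large for $i$, and at most $\Gamma R/2$ goods small for both agents. At least $\Gamma R/2-2R/\eps\ge2R/\eps$ of its goods are then large for $j$. So $\langle y,\pi_i\rangle\ge R$, whichever kind of payment $i$ chooses. This holds for at least $(z-2o_i)/\Gamma-1$ low scales.

\emph{Middle scales: $z/\Gamma<R\le z/(\Gamma-2/\eps)$.} There are at most $4z/(\eps\Gamma^2)+1$ such scales. At each of them $\langle y,\pi_j\rangle\le2R/\eps+e/\eps$; for a bulk payment this follows from Lemma~\ref{lem:choice}(b).

\emph{High scales: $R>z/(\Gamma-2/\eps)$.} Every bulk payment contains more than $2R/\eps$ goods large for $j$. Thus every payment has price at least $R$, and by Lemma~\ref{lem:choice}(b) agent $j$ chooses a tail payment. Hence $\langle y,\pi_i-\pi_j\rangle\ge-e$.

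Summing over the scales and using $8/(\eps^2\Gamma)\le1/4$, we obtain
\begin{align*}
 \sum_{R=1}^d\frac{\langle y,\pi_i-\pi_j\rangle}{R}
 &\ge\frac{z-2o_i}{\Gamma}-1-\frac2\eps\Bigl(\frac{4z}{\eps\Gamma^2}+1\Bigr)-\frac{3He}{\eps}\\
 &\ge\frac{\frac34z_\theta-2o_i}{\Gamma}-\frac3\eps-\frac{3He}{\eps}.
\end{align*}
Each good counted by $z_{\theta+1}$ is small for at most $\theta+1$ agents $i\ne j$. So the average of $o_i$ over $i$ is at most $z_{\theta+1}(L+1)/(n-1)\le z_{\theta+1}/8$.

Let $\bar z$ be the average of $z_1,\dots,z_L$. The average of $z_{\theta+1}$ is at most $\bar z+z_{L+1}/L$, and $z_{L+1}/(4L\Gamma)\le1$ by \eqref{eq:z}. Averaged over $i$ and $\theta$, the sum is therefore at least
\[
 \frac{\bar z}{2\Gamma}-\frac4\eps-\frac{3He}\eps .
\]
Finally, $z_\theta\ge|S\cap C|$ for $\theta\ge L/2$, so $\bar z\ge|S\cap C|/2$. Dividing by $H\ge1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pack}]
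By \eqref{eq:x} and Lemma~\ref{lem:gain},
\[
 \langle y,nx_j\rangle\ge d+e+\frac{\delta|S\cap C|}{4\Gamma H}-0.4-0.3e .
\]
Replacing $nx_j$ by $b$ loses at most $\frac\eps2(1+\delta)y(S)\le0.6e$. Omitting the discarded goods, which lie in $S\cap C$, loses at most $\frac{4\beta}\eps|S\cap C|=\frac{\delta|S\cap C|}{4\Gamma H}$. What remains is at least $d-1$ and at most the left side of \eqref{eq:dual}.
\end{proof}

\subsection{Plans}

The agent needs only $n$ configurations. We use the surplus to create slack in each class. Let $\kappa\ge1$ be a parameter, fixed in Section~\ref{sec:mech}, and assume
\begin{equation}\label{eq:K}
 K\ge1+2\kappa Q+\kappa/\eps .
\end{equation}

\begin{lemma}\label{lem:plan}
Agent $j$ has a finitely supported random pair $(k,t)$, called her \emph{plan}, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The $k_s$ are nonnegative integers, $\sum_sk_s\le B$, $0\le t\le1$, and $\sum_sk_s\hat v_s+t\ge1-6\eps$.
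\item If $\E k_s>0$, then $n\,\E k_s\le b(s)-2\kappa$.
\item $n\,\E t\le D_j$, and $t$ is always zero unless $D_j\ge\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from Proposition~\ref{prop:pack}. For each class in turn, delete weight $2\kappa$ from the configurations that use it, or all their weight if it is less. Replace $t$ by zero wherever $t<\eps$. If $D_j<\kappa$, delete all configurations that still use sand; their weight is at most $\kappa/\eps$. By \eqref{eq:K}, weight at least $n$ remains. Normalize it to a distribution.
\end{proof}

A class with $\E k_s>0$ is a \emph{slot} of agent $j$. We spread each slot's demand over its goods with the vector $q_s$, and the sand demand with the vector $w_j$:
\[
 q_s=\frac{b\,\ind_s}{b(s)-\kappa},\qquad w_j=\frac{b\,\ind_{\text{sand}}}{D_j}.
\]
The products are coordinatewise. If $D_j<\kappa$, we take $w_j$ and $t/D_j$ to be zero. Every slot has $b(s)>2\kappa$, and $1-\eps\le b_g\le1+\delta$. Hence
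\begin{equation}\label{eq:slot}
 |s|\ge\kappa,\qquad \|q_s\|_\infty\le\frac3{|s|},\qquad
 1+\frac{\kappa}{2|s|}\le\|q_s\|_1\le2,\qquad \E k_s\le\frac{2|s|}n .
\end{equation}
Under the pair $(k,t)$, the agent's fractional bundle is $\sum_sk_sq_s+tw_j$. Its mean is at most $b_j/n\le x_j$.

Now consider all agents, treating slots of different agents as distinct. The \emph{load} of a good is its total amount in all fractional bundles. It is the sum of a \emph{slot load} and a \emph{sand load}. Let $\sigma_g\ge0$ be one minus the mean load of $g$. A good outside $C$ is small for more than $L/2\ge n/400$ agents, and each of them leaves at least $\frac\eps2(1-\delta)/n$ of it unused. Thus
\begin{equation}\label{eq:spare}
 \sigma_g\ge4\gamma\quad\text{for }g\notin C,\qquad\text{where }\gamma=\eps/4000 .
\end{equation}
Let $W$ be the set of goods that lie in a class of some agent. Then $C\subseteq W$, and $|W|\le4nd/\beta$ by Lemma~\ref{lem:tps}.

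\section{Implementation via sampling and rerouting}\label{sec:impl}

The plans are feasible on average. We now sample them so that they are feasible in every outcome.

\subsection{Balanced sampling}

\begin{lemma}\label{lem:sample}
Let each agent $j$ in some set have a distribution $p_j$ over finitely many options $o$. Let each option have a vector $u_{jo}\in[0,\zeta]^I$, where $\sum_{j,o}p_{jo}u_{jo}\le\ind_I$. Fix $I_0\subseteq I$ and $\ell$ linear functionals of $p$. Put $r=2\ell+6$, and assume $4r\zeta\le1$.

Then there is a finitely supported random family of distributions $p'$ with $\E p'=p$ such that, in every outcome:
\begin{enumerate}[label=(\alph*)]
\item all but at most $\ell+2$ of the $p'_j$ are point masses;
\item the $\ell$ functionals have the same values at $p'$ and $p$;
\item the error $\Delta=\sum_{j,o}(p'_{jo}-p_{jo})u_{jo}$ satisfies
\[
 \|\Delta\|_\infty\le\sqrt{r\zeta}\,\bigl(2+\ln(2|I|)\bigr),\qquad
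 \|\Delta|_{I_0}\|_2^2\le r\sum_{j,o}p_{jo}\|u_{jo}|_{I_0}\|_2^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda=1/\sqrt{r\zeta}$. As functions of $p'$, define $Y_g=\sum_{j,o}p'_{jo}(1-p'_{jo})u_{jog}^2$ and
\[
 \Phi=\sum_{g\in I_0}(\Delta_g^2+rY_g),\qquad
 \Psi=\sum_{g\in I}\sum_{\pm}\exp\bigl(\pm\lambda\Delta_g+2r\lambda^2Y_g\bigr).
\]
Both are concave along every direction $h$ with at most $r$ nonzero coordinates. To see this, put $J_g=\sum_{j,o}h_{jo}^2u_{jog}^2$. The second derivative of $Y_g$ is $-2J_g$, and Cauchy--Schwarz gives $(\sum_{j,o}|h_{jo}|u_{jog})^2\le rJ_g$. This proves the claim for $\Phi$. For an exponent $\psi$ in $\Psi$, the bound $2r\lambda\zeta\le1$ gives
\[
 (\psi')^2\le\Bigl(2\lambda\sum_{j,o}|h_{jo}|u_{jog}\Bigr)^2\le4r\lambda^2J_g=-\psi'' ,
\]
so $\exp\psi$ is concave.

Start with $p'=p$. While at least $\ell+3$ agents do not have point masses, choose $\ell+3$ of them and two supported options for each. Transferring mass within these pairs gives $\ell+3$ degrees of freedom. So there is a nonzero direction that preserves the $\ell$ functionals and along which $\Phi$ and $\Psi$ have derivative zero. Move forward or backward until a coordinate becomes zero, with probabilities that make the expected move zero. By concavity, neither potential increases in either case. The support shrinks, so the process ends.

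Initially $Y_g\le\zeta$, so $\Psi\le2|I|\exp(2)$. The initial value of $\Phi$ is at most the second bound in (c). Since $Y_g\ge0$ throughout, (c) follows.
\end{proof}

\subsection{Rerouting}

The next lemma lets a set of slots, the \emph{routers}, absorb an error in the loads by moving within their classes.

\begin{lemma}\label{lem:route}
Consider a set of slots with their vectors $q_s$ and with real demands $k_s\ge0$. Let $\rho=\sum_sk_sq_s$, and suppose that
\begin{equation}\label{eq:routers}
 \sum_s\frac{k_s}{|s|}\le2Q+1,\qquad \rho_g+\frac{\sigma_g}4\ge\gamma\quad(g\in W).
\end{equation}
Then there are at most $6(2Q+1)/\gamma$ linear functionals on $\mathbb R^W$, and vectors $q_s'$ such that $q'_s-q_s$ depends linearly on $\Delta\in\mathbb R^W$, with the following property. Suppose $\Delta=\Delta'+\Delta''$, where all the functionals vanish at $\Delta'$ and
\begin{equation}\label{eq:smallerror}
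 \|\Delta'\|_\infty+\frac{\|\Delta'\|_2}{\sqrt\kappa}+\|\Delta''\|_\infty+\frac{\|\Delta''\|_1}{\kappa}\le\frac\gamma{24}.
\end{equation}
Then $\frac12q_s\le q_s'\le\frac32q_s$ and $\|q_s'\|_1\ge1$ for every router $s$, and on $W$ we have
\[
 \Delta+\sum_sk_s(q_s'-q_s)\le\sigma/16 .
\]
\end{lemma}
\begin{proof}
Let $\eta_s=\kappa/(2|s|)\le1/2$. For $f\in\mathbb R^W$, write $\bar f_s=\langle q_s,f\rangle/\|q_s\|_1$. Define the matrices
\[
 G=\operatorname{diag}(\rho+\sigma/4),\qquad
 P=\sum_sk_s(1-\eta_s)\frac{q_sq_s^{\top}}{\|q_s\|_1}.
\]
Since $\|q_s\|_1\bar f_s^2\le\langle q_s,f^2\rangle$,
\begin{equation}\label{eq:energy}
 \langle f,(G-P)f\rangle\ \ge\ \frac14\langle\sigma,f^2\rangle+\sum_sk_s\eta_s\langle q_s,f^2\rangle\ \ge\ \sum_sk_s\eta_s\bar f_s^2 .
\end{equation}
By \eqref{eq:routers}, the middle expression is positive for $f\ne0$. So $G-P$ is positive definite. Set
\[
 \varphi=(G-P)^{-1}\Delta,\qquad
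 q'_{sg}=q_{sg}\bigl(1-\varphi_g+(1-\eta_s)\bar\varphi_s\bigr).
\]
Then
\[
 \Delta+\sum_sk_s(q'_s-q_s)=\Delta-\rho\varphi+P\varphi=\sigma\varphi/4,
 \qquad
 \sum_g q'_{sg}=\|q_s\|_1(1-\eta_s\bar\varphi_s).
\]
Since $\|q_s\|_1\ge1+\eta_s$, all conclusions follow once $\|\varphi\|_\infty\le1/4$.

\emph{A pointwise bound.} Let $(G-P)f=u$. Then $G_{gg}f_g=u_g+\sum_sk_s(1-\eta_s)q_{sg}\bar f_s$. The numbers $k_sq_{sg}/G_{gg}$ sum to at most one over $s$, and by \eqref{eq:slot} each is at most $6k_s\eta_s/(\gamma\kappa)$. Cauchy--Schwarz and \eqref{eq:energy} give
\begin{equation}\label{eq:point}
 \|f\|_\infty\le\frac{\|u\|_\infty}\gamma+\sqrt{\frac{6\langle u,f\rangle}{\gamma\kappa}} .
\end{equation}

\emph{The part $\Delta''$.} Take $u=\Delta''$, and use $\langle u,f\rangle\le\|u\|_1\|f\|_\infty$. By the inequality of arithmetic and geometric means, \eqref{eq:point} yields
\[
 \|f\|_\infty\le\frac{2\|\Delta''\|_\infty}\gamma+\frac{6\|\Delta''\|_1}{\gamma\kappa}.
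\]

\emph{The part $\Delta'$.} The matrix $\tilde P=G^{-1/2}PG^{-1/2}$ is positive semidefinite. Its trace is at most
\[
 \frac1\gamma\sum_sk_s\|q_s\|_\infty\le\frac{3(2Q+1)}\gamma .
\]
It therefore has at most $6(2Q+1)/\gamma$ eigenvalues that are at least $1/2$. Our functionals are the inner products of $G^{-1/2}\Delta$ with the corresponding eigenvectors. They vanish at $u=\Delta'$, so
\[
 \langle u,f\rangle=\bigl\langle G^{-1/2}u,(\mathrm{Id}-\tilde P)^{-1}G^{-1/2}u\bigr\rangle\le2\|u\|_2^2/\gamma .
\]
Now \eqref{eq:point} gives $\|f\|_\infty\le\|\Delta'\|_\infty/\gamma+4\|\Delta'\|_2/(\gamma\sqrt\kappa)$.

Adding the two bounds and applying \eqref{eq:smallerror} proves $\|\varphi\|_\infty\le1/4$.
\end{proof}

\subsection{The mechanism}\label{sec:mech}

We apply Lemma~\ref{lem:sample} with the pairs $(k,t)$ of a plan as the options. The vector of an option has $2|W|+1$ coordinates:
\begin{itemize}
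\item its slot load on each good of $W$, and these coordinates form $I_0$;
\item its sand load on each good of $W$;
\item the number $t/D_j$.
\end{itemize}
Put
\[
 \ell=\lfloor6(2Q+1)/\gamma\rfloor+1,\qquad r=2\ell+6,\qquad \zeta=5B/\kappa .
\]
Let $\kappa$ be the least positive integer for which
\begin{equation}\label{eq:kappa}
 \sqrt{r\zeta}\,\bigl(2+\ln(20nd/\beta)\bigr)+\sqrt{\frac{30rBQ}{\kappa}}+r\zeta+\frac{3rB}\kappa\ \le\ \frac\gamma{24}.
\end{equation}
Split $N$ into sets $N_1,N_2$ whose sizes differ by at most one. Given the reports, the mechanism computes $x$ and the plans, and then takes four steps.
\begin{enumerate}
\item \emph{Sample $N_1$.} The routers are the slots of $N_2$, with demands $\E k_s$. Apply Lemma~\ref{lem:sample} to $N_1$, preserving $\sum_s\E k_s/|s|$ over its slots and the functionals of Lemma~\ref{lem:route} applied to its slot load. The at most $\ell+2$ undecided agents then sample from their current distributions. Let $\Delta$ be the resulting change in the slot load of $N_1$, and replace each router's vector by $q'_s$.
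\item \emph{Sample $N_2$.} Do the same with the roles exchanged. The routers are the slots of $N_1$, with their realized demands. The agents of $N_2$ use the vectors they obtained in Step~1.
\item \emph{Round.} Give each agent $j$ the fractional bundle $\sum_sk_sq_s'+tw_j$. Apply Lemma~\ref{lem:round}, where her family consists of her classes and the prefixes of her sand.
\item \emph{Complete} the allocation to the marginals $x$ by Lemma~\ref{lem:complete}.
\end{enumerate}
Each slot is a router exactly once, and it still has its original vector when that step begins.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Feasibility and exact marginals}

\begin{proposition}\label{prop:feasible}
In every outcome of Steps~1 and~2, the fractional bundles form a fractional suballocation, and $\|q_s'\|_1\ge1$ for every slot.
\end{proposition}
\begin{proof}
\emph{The sampling errors.} Consider either step, assuming in Step~2 that the conclusions of Lemma~\ref{lem:route} held in Step~1. The slot vectors of the sampling agents have entries at most $5/|s|$ and total mass at most $3$. All option vectors therefore lie in $[0,\zeta]^I$.

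Their total mean is at most one in every coordinate. For the last coordinate this is Lemma~\ref{lem:plan}(c). For the others it follows from $\sigma\ge0$, since Step~1 raises the slot load by at most $\sigma/16$. Also $4r\zeta\le1$ by \eqref{eq:kappa}, so Lemma~\ref{lem:sample} applies. There are at most $nQ$ slots, and \eqref{eq:slot} gives
\[
 \sum_{j,o}p_{jo}\|u_{jo}|_{I_0}\|_2^2
 \le\sum_sB\cdot\frac{2|s|}n\cdot\frac{15}{|s|}\le30BQ .
\]

Let $\Delta'$ be the error in the slot load produced by Lemma~\ref{lem:sample}, and $\Delta''$ the error produced by the undecided agents. These agents change each coordinate by at most $r\zeta$, and $\|\Delta''\|_1\le3rB$. Since $2|I|\le20nd/\beta$, condition \eqref{eq:kappa} implies \eqref{eq:smallerror}. It also shows that sampling changes each of the $2|W|+1$ coordinates by at most $\gamma/24$ per step.

\emph{The routers.} We check \eqref{eq:routers}. For either half, the mean of $\sum_sk_s/|s|$ is at most $2Q$ by \eqref{eq:slot}. This suffices in Step~1. For Step~2, note that Lemma~\ref{lem:sample} preserved this sum for $N_1$, and the undecided agents changed it by at most $rB/\kappa\le1$.

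The second condition holds outside $C$ by \eqref{eq:spare}. A good $g\in C$ carries no sand. The marginals of either half on $g$ sum to at least $0.4$, and the part of them unused by the plans is included in $\sigma_g$. Thus $\rho_g+\sigma_g\ge0.4$ in Step~1, and $\rho_g+\sigma_g\ge0.4-\gamma/24$ in Step~2. Both exceed $4\gamma$. So Lemma~\ref{lem:route} applies in both steps, and $\|q'_s\|_1\ge1$ for all slots.

\emph{The capacities.} For $g\in W$, the two steps raise the slot load by at most $\sigma_g/8$. They raise the sand load by at most $\gamma/12$, and only when $g\notin C$, where $\sigma_g\ge4\gamma$. The mean load was $1-\sigma_g$, so the final load is at most one.

A good outside $W$ carries only sand. Sand is small, so its budgets are at most $(1-\eps/2)(1+\delta)\le1-\eps/3$. Writing $t_j$ for agent $j$'s realized sand amount, the load is at most
\[
 \Bigl(1-\frac\eps3\Bigr)\sum_j\frac{t_j}{D_j}\le\Bigl(1-\frac\eps3\Bigr)\Bigl(1+\frac\gamma{12}\Bigr)\le1.\qedhere
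\]
\end{proof}

\begin{proposition}\label{prop:marginals}
The mechanism implements $x$.
\end{proposition}
\begin{proof}
In each sampling step, conditionally on the past, every sampling agent's pair is distributed according to her plan. Hence $\Delta$ has conditional mean zero, and by linearity each router's $q_s'$ has conditional mean $q_s$.

For a slot of $N_1$, the demand $k_s$ is fixed in Step~1 and $q'_s$ in Step~2. For a slot of $N_2$, the order is reversed. In both cases, conditioning on Step~1 gives $\E[k_sq_s']=(\E k_s)q_s$. The sand vectors never change. So agent $j$'s mean fractional bundle is that of her plan, which is at most $x_j$. Step~3 preserves this mean, and Step~4 raises it to $x_j$.
\end{proof}

\subsection{The ex-post guarantee}

\begin{proposition}\label{prop:value}
Every agent $j$ always receives value at least $(1-7\eps)\mu_j$.
\end{proposition}
\begin{proof}
Assume $\mu_j=1$. Since $\|q_s'\|_1\ge1$, Lemma~\ref{lem:round} gives her at least $k_s$ goods from each class $s$. Her fractional sand is worth $t$, so her realized sand is worth at least $t-\beta$. By Lemma~\ref{lem:plan}(a), her total is at least $1-6\eps-\beta\ge1-7\eps$. Completion only adds goods.
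\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:tie}, \ref{prop:marginals} and~\ref{prop:value} give all the guarantees, provided that \eqref{eq:K} holds. Since $d<2n$, our parameters satisfy
\[
 B=O(\eps^{-4}\log n),\quad Q=O(\eps^{-1}\log B),\quad r=O(Q/\eps),\quad
 \kappa=O\bigl(\eps^{-2}rB\,(Q+\log^2(nB))\bigr).
\]
The right side of \eqref{eq:K} is thus polynomial in $\log n$ and $1/\eps$. For fixed $\eps$, it is $O(\log^3n\,(\log\log n)^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:most}]
If $n-K\le1$, give all goods to a uniformly random agent. Otherwise choose $n-K$ agents uniformly at random, independently of the reports, and apply Theorem~\ref{thm:main} to them. Their shares are computed for $(n-K)+K=n$ agents. Each agent is chosen with probability $(n-K)/n$, and her expected value is then at least $v_i(M)/(n-K)$.
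\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
We may assume $\MMS_i=1$. Take a partition attaining this share, and call a good light if it is worth at most $\eps$. From each bundle, remove light goods until an $\eps$ fraction of its light value has been removed. Each bundle keeps value at least $1-2\eps$. The removed goods are worth at least $2K$, so greedy filling turns them into $K$ bundles worth at least one each. Hence $\MMS_i^{n+K}\ge1-2\eps$, and Theorem~\ref{thm:main} gives the claim.
\end{proof}

\section{Motivation for the two techniques}\label{sec:why}

\subsection{Why the agents exchange probability}

\begin{example}\label{ex:equal}
There are $2d$ goods. Agents $2,\dots,n$ value each at $1/2$, so their $1$-out-of-$d$ shares equal one. Agent~$1$ values the first $n-1$ goods at one. She spreads a value of $K+1$ evenly over the other $n+2K+1$ goods, so her share is at least $1/2$.

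Under equal division, agent~$1$ sometimes receives none of the first $n-1$ goods. For a guarantee above $1/2$, she then needs more than $n/(4K+4)$ goods. The others need two goods each, which leaves her only $2K+2$. This is impossible when $K$ is polylogarithmic and $n$ is large.
\end{example}

All agents in this example rank the goods in the same way, so rankings cannot identify the agent who needs help. Our menu does. At scales up to about $n/\Gamma$, agent~$1$ makes bulk payments, while the others make tail payments spread over all goods. This raises her probability of receiving one of her valuable goods.

\subsection{Why the plans are sampled jointly}

Suppose all agents value the same $d/2$ goods at one and the same $d$ further goods at $1/2$. A natural plan asks for one good of the first kind or two of the second, with equal probability. Under independent sampling, the demand for each kind fluctuates by order $\sqrt n$, while only $O(K)$ goods are spare. Moving within classes cannot repair this error. The functionals in Lemma~\ref{lem:route} detect such directions, and the trace bound shows that they are few even when the agents' classes differ.

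\section{Discussion}

Exact truthfulness-in-expectation is compatible with $1-\eps$ of the maximin share in every outcome, once the share is computed for polylogarithmically more agents. Some augmentation is necessary by~\cite{BF26}. We do not know whether a number of extra agents depending only on $\eps$ suffices. Our logarithmic factors come from averaging over scales in \eqref{eq:x} and from controlling all goods at once in Lemma~\ref{lem:sample}.

The marginals \eqref{eq:x} can be computed in polynomial time by sorting, but we have not bounded the time needed to sample the lottery. It would also be interesting to obtain ex-ante envy-freeness, and to give the $K$ exceptional agents of Corollary~\ref{cor:most} a constant fraction of their MMS. The best factor for $K=0$ is not determined by our results.

\end{document}
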